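\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\title{The naturality of the Yoneda embedding, by a retract argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Cat}{\mathbf{Cat}_\infty}
\newcommand{\CAT}{\widehat{\mathbf{Cat}}_\infty}
\newcommand{\QCat}{\mathbf{QCat}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\Psh}{\mathbf{Psh}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}
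\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\ho}{ho}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\maketitle

\begin{abstract}
We show that the space of ways to make the $\infty$-categorical Yoneda embedding natural is a retract of a point. This gives one short proof of both the existence and the uniqueness of the natural Yoneda embedding.
\end{abstract}

\section*{Introduction}

For a functor $f:C\to D$ of ordinary categories, left Kan extension carries the presheaf represented by $c$ to the one represented by $f(c)$. The same holds for $\infty$-categories: writing $y$ for the Yoneda embedding, there is an equivalence $f_!\circ y_C\simeq y_D\circ f$. In the ordinary setting, the compatibility of these equivalences with composition can be checked by hand. For $\infty$-categories, a natural transformation involves infinitely many levels of compatibility, and these have to be produced somehow.

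How hard this is depends on how $C\mapsto\Psh(C)$ is made into a functor. If one uses the universal property of the free cocompletion, the Yoneda embedding is the unit of an adjunction and there is nothing to do. If one starts from the contravariant functor $\Fun((-)\op,\Ss)$ and passes to left adjoints, naturality is a theorem, and it is this theorem that identifies the two functors.

It was first proved, in answer to a question of Clausen, by Haugseng, Hebestreit, Linskens and Nuiten \cite[Theorem 8.1]{HHLN}, as an application of their work on two-variable fibrations. Ramzi \cite{Ram} then found a more elementary proof. He forms the subfunctor of representable presheaves, and constructs a transformation into it from the density of $\Delta$ in $\Cat$, which comes from the theory of complete Segal spaces. He then identifies its components with the Yoneda embeddings, by means of Barwick and Kan's presentation of $\infty$-categories as localizations of posets \cite{BK}. A further argument, based on To\"en's computation of the automorphisms of $\Cat$ \cite{Toen}, gives uniqueness. For related results in the $(\infty,2)$-categorical, enriched and fibered settings, see \cite{BM}, \cite{Heine} and \cite[Tag 05NN]{Kerodon}.

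In this note we obtain existence and uniqueness together, from a single commutative square. Let $N$ be the space of natural transformations which are pointwise the Yoneda embedding. Every quasi-category is a localization of its category of simplices, functorially in strict maps, and so a point of $N$ can be recovered from its values on categories of simplices. But these categories have no isomorphisms other than identities, so on them the Yoneda embedding is natural in exactly one way. This exhibits $N$ as a retract of a point.

The closest earlier argument is Ramzi's, and we take two ideas from it: coherence is automatic for categories without non-trivial isomorphisms, and one can reach all $\infty$-categories from these by localizing. Categories of simplices were used in a similar spirit by Stevenson \cite{Ste}, to reduce the straightening theorem to ordinary categories. Our contribution is the observation that a \emph{functorial} choice of localization constructs the transformation, identifies its components and proves its uniqueness all at once. The subfunctor, complete Segal spaces, and the theorems of Barwick--Kan and To\"en are then no longer needed. We use instead the formula for natural transformations as an end, and two standard facts about quasi-categories, whose short proofs are included.

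\section*{Conventions}

Our $\infty$-categories are quasi-categories, as in \cite{HTT}, and ordinary categories are identified with their nerves. We write $\Ss$ for spaces, and $\iota:\Cat\to\CAT$ for the inclusion of small $\infty$-categories into large ones; mapping spaces in these are the cores $\Fun(C,D)^\simeq$. We write $\Nat(F,G)$ for a mapping space in a functor $\infty$-category, and $\ho$ for the homotopy category. Spaces are taken in a larger universe when necessary. Contractible spaces are non-empty.

\section{Preliminaries on weak naturality}

We begin with the objects that appear in the statement.

\begin{defn}\label{defn:psh}
For a small $\infty$-category $C$, put $\Psh(C)=\Fun(C\op,\Ss)$, and let $y_C:C\to\Psh(C)$ be the Yoneda embedding, the transpose of $\map_C$. Each restriction functor $f^*$ has a left adjoint $f_!$, so the cartesian fibration over $\Cat$ classified by $\Fun((-)\op,\Ss)$ is cocartesian too. We let $\Psh:\Cat\to\CAT$ be its cocartesian straightening. It sends $f$ to $f_!$.
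\end{defn}

The proof of the main theorem uses only the following properties of $y$.

\begin{prop}[{\cite[Propositions 5.1.3.1 and 5.2.6.3]{HTT}}]\label{prop:weak}
Each $y_C$ is fully faithful, and for each $f:C\to D$ there exists an equivalence $f_!\circ y_C\simeq y_D\circ f$.
\end{prop}

We give a name to this kind of naturality.

\begin{defn}
Let $F,G:I\to X$ be functors of $\infty$-categories. A \emph{weak transformation} $\alpha$ from $F$ to $G$ is a natural transformation $\ho(F)\to\ho(G)$. We write
\[\Nat_\alpha(F,G)\subset\Nat(F,G)\]
for the union of the components of those $\eta$ such that $\eta_i\simeq\alpha_i$ for every $i\in I$. Equivalently, it is the fiber over $\alpha$ of the map from $\Nat(F,G)$ to the set $\Nat(\ho(F),\ho(G))$.
\end{defn}

To compute this space, recall the end formula (\cite[Proposition 2.3]{Gla}, see also \cite[Proposition 5.1]{GHN}). It is an equivalence, natural in $F$ and $G$,
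\[\Nat(F,G)\simeq\lim_{(u:i\to j)\in\Tw(I)}\map_X(F(i),G(j)),\]
whose projection at $u$ sends $\eta$ to $G(u)\circ\eta_i$. Here $\Tw(I)$ is the twisted arrow $\infty$-category, in which a morphism from $u$ to $b\circ u\circ a$ acts on mapping spaces by $G(b)\circ-\circ F(a)$.

\begin{lm}\label{lm:end}
Let $\alpha$ be a weak transformation from $F$ to $G$.
\begin{enumerate}
\item Suppose that for every $u:i\to j$, the component of $\alpha_j\circ F(u)$ in $\map_X(F(i),G(j))$ is contractible. Then $\Nat_\alpha(F,G)$ is contractible.
\item Let $\lambda:F'\to F$ be a natural transformation such that, for all $i$ and $j$, the map $\lambda_i^*:\map_X(F(i),G(j))\to\map_X(F'(i),G(j))$ is an inclusion of components. Then precomposition with $\lambda$ is an equivalence $\Nat_\alpha(F,G)\to\Nat_{\alpha\circ\lambda}(F',G)$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $H$ be the diagram in the end formula. The classes of the maps $G(u)\circ\alpha_i\simeq\alpha_j\circ F(u)$ form an element of the set $\lim\pi_0H$. Let $H_\alpha$ be the fiber of $H\to\pi_0H$ over this element, so that $H_\alpha(u)$ is the component of $\alpha_j\circ F(u)$. Limits commute with fibers, hence
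\[\Nat_\alpha(F,G)\simeq\lim H_\alpha.\]
In case 1, this is a limit of contractible spaces. In case 2, the map $H_\alpha\to H_{\alpha\circ\lambda}$ is objectwise an inclusion of components between non-empty connected spaces, so it is an equivalence.
\end{proof}

\section{The proof}

\subsection{Two localizations, and a lifting result}

Let $\QCat$ be the \emph{ordinary} category of small quasi-categories and maps of simplicial sets, and let $q:\QCat\to\Cat$ be the canonical functor, which is the identity on objects. Our first input is the familiar fact that $q$ is a localization, in the following form.

\begin{prop}\label{prop:q}
For every $\infty$-category $X$, the functor $q^*:\Fun(\Cat,X)\to\Fun(\QCat,X)$ is fully faithful.
\end{prop}

This is an instance of Dwyer and Kan's description of the localization of a simplicial model category \cite{DK}; see also \cite[Theorem 1.3.4.20]{HA}. A direct proof is recalled in Appendix \ref{app}.

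For the second input, let $K$ be a simplicial set and let $r(K)$ be its category of simplices. This is the ordinary category whose objects are the maps of simplicial sets $\Delta^n\to K$, and whose morphisms are the strictly commutative triangles. Its only isomorphisms are identities, since the same is true of $\Delta$. The $m$-simplices of its nerve are given by
\begin{equation}\label{eq:r}
r(K)_m=\coprod_{[n_0]\to\dots\to[n_m]}K_{n_m}.
\end{equation}
The \emph{last vertex map} $\ell_K:r(K)\to K$ is defined on each summand by restricting along the map $[m]\to[n_m]$ that sends $i$ to the image of $n_i\in[n_i]$. It is strictly natural in $K$. Joyal showed that it is a localization, see \cite[Theorem 1.3]{Ste}. We need only the following part of this statement, for which we give the usual cell-by-cell argument.

\begin{prop}\label{prop:l}
For every simplicial set $K$ and every $\infty$-category $X$, the functor $\ell_K^*:\Fun(K,X)\to\Fun(r(K),X)$ is fully faithful.
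\end{prop}
\begin{proof}
For $K=\Delta^n$, the functor $\ell_K$ sends $a:[m]\to[n]$ to $a(m)$. It has a right adjoint $s$, sending $j$ to the inclusion $[j]\subset[n]$, and the counit $\ell_Ks\to\id$ is the identity. So there is an adjunction $s^*\dashv\ell_K^*$ with invertible counit, and $\ell_K^*$ is fully faithful.

By \eqref{eq:r}, $r$ preserves colimits and monomorphisms of simplicial sets. Therefore both $\Fun(-,X)$ and $\Fun(r(-),X)$ turn coproducts, pushouts along monomorphisms and unions of increasing sequences into homotopy limits of $\infty$-categories. Fully faithful functors are stable under such limits. An $n$-dimensional $K$ is built from its $(n-1)$-skeleton by attaching copies of $\Delta^n$ along $\partial\Delta^n$, so the claim holds for finite-dimensional $K$ by induction on the dimension. A general $K$ is the union of its skeleta.
\end{proof}

From now on we regard $r$ as a functor $\QCat\to\Cat$, and $\ell$ as a natural transformation $r\to q$.

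\begin{thm}\label{thm:lift}
Let $F:\Cat\to\CAT$ be a functor, and let $\alpha$ be a weak transformation from $\iota$ to $F$ such that every $\alpha_C:C\to F(C)$ is fully faithful. Then $\Nat_\alpha(\iota,F)$ is contractible.
\end{thm}

\begin{rmk}
When the $\alpha_C$ are equivalences, the non-emptiness of this space is Ramzi's rigidity theorem \cite[Theorem 2.2]{Ram}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Let $\beta$ be the weak transformation from $\iota r$ to $Fq$ with components $\alpha_C\circ\ell_C\simeq F(\ell_C)\circ\alpha_{r(C)}$, and consider the square
\[\begin{tikzcd}[column sep=huge,row sep=large]
\Nat_\alpha(\iota,F) \arrow[r,"q^*"] \arrow[d,"r^*"'] & \Nat_{\alpha q}(\iota q,Fq) \arrow[d,"-\circ\,\iota(\ell)"] \\
\Nat_{\alpha r}(\iota r,Fr) \arrow[r,"F(\ell)\,\circ-"'] & \Nat_\beta(\iota r,Fq).
\end{tikzcd}\]
It commutes up to homotopy, because $\ell$ induces a natural transformation between the restriction functors $r^*,q^*:\Fun(\Cat,\CAT)\to\Fun(\QCat,\CAT)$.

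\emph{The top map is an equivalence}, by Proposition \ref{prop:q} and because $q$ is surjective on objects.

\emph{The right map is an equivalence}, by Proposition \ref{prop:l} and part 2 of Lemma \ref{lm:end}: a fully faithful functor induces an inclusion of components on cores.

\emph{The bottom left corner is contractible.} Indeed, let $f:C\to D$ be a map in $\QCat$. As $\alpha_{r(D)}$ is fully faithful, the component of $\alpha_{r(D)}\circ r(f)$ in $\map(r(C),F(r(D)))$ is equivalent to the component of $r(f)$ in $\Fun(r(C),r(D))^\simeq$. This last space is discrete, because $r(D)$ is an ordinary category whose only isomorphisms are identities. So part 1 of Lemma \ref{lm:end} applies.

The diagonal of the square is thus an equivalence which factors through a contractible space. Hence $\Nat_\alpha(\iota,F)$ is a retract of a contractible space, and is contractible.
\end{proof}

\subsection{Naturality and uniqueness}

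The main theorem is a special case. Its two assertions are \cite[Theorem 2.4 and Corollary 2.6]{Ram}.

\begin{thm}\label{thm:main}
For the functor $\Psh$ of Definition \ref{defn:psh}, there exists a natural transformation $\iota\to\Psh$ whose component at each small $\infty$-category $C$ is equivalent to $y_C$. Moreover, the space of all such transformations, that is, the fiber over $y$ of
\[\Nat(\iota,\Psh)\to\Nat(\ho(\iota),\ho(\Psh)),\]
is contractible.
\end{thm}
\begin{proof}
By Proposition \ref{prop:weak}, Theorem \ref{thm:lift} applies to $F=\Psh$ and $\alpha=y$.
\end{proof}

As in \cite{HHLN,Ram}, it follows that the two functorialities of presheaves agree. Recall that the forgetful functor from large cocomplete $\infty$-categories and colimit-preserving functors to $\CAT$ has a left adjoint \cite[Corollary 5.3.6.10]{HTT}. Let $\mathcal P$ be its restriction to $\Cat$.

\begin{cor}
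There is a natural equivalence $\mathcal P\simeq\Psh$ under $\iota$.
\end{cor}
\begin{proof}
Each $\Psh(C)$ is cocomplete and each $f_!$ preserves colimits, so the transformation of Theorem \ref{thm:main} transposes to a transformation $\mathcal P\to\Psh$ under $\iota$. Its component at $C$ is the colimit-preserving extension of $y_C$. This is an equivalence, since $y_C$ exhibits $\Psh(C)$ as a free cocompletion \cite[Theorem 5.1.5.6]{HTT}.
\end{proof}

\appendix
\section{On the category of quasi-categories}\label{app}

For completeness, we recall a standard argument for Proposition \ref{prop:q}.

\begin{proof}[Proof of Proposition \ref{prop:q}]
Enlarge the universe so that $\QCat$, $\Cat$ and $X$ are small. By embedding $X\op$ in $\Fun(X,\Ss)$, we reduce to showing that $q^*:\Psh(\Cat)\to\Psh(\QCat)$ is fully faithful. As $q^*$ preserves colimits, it is enough to treat maps out of a representable presheaf $y(D)$.

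Let $D^{(n)}\subset\Fun(\Delta^n,D)$ be the full subcategory of diagrams sending every edge to an equivalence. These form a simplicial object of $\QCat$ with $D^{(0)}=D$. Its structure maps are equivalences, so $y(D)\simeq\colim_{[n]\in\Delta\op}y(D^{(n)})$. The inclusions of vertices $\hom_{\QCat}(C,D^{(n)})\to\Fun(C,D^{(n)})^\simeq$ therefore give a map
\[\theta:P=\colim_{[n]\in\Delta\op}\hom_{\QCat}(-,D^{(n)})\longrightarrow q^*y(D).\]
For any presheaf $T$ on $\Cat$, the composite
\[\map(y(D),T)\to\map(q^*y(D),q^*T)\xrightarrow{\theta^*}\map(P,q^*T)\]
is an equivalence: it is a limit over $[n]$ of maps which the Yoneda lemma identifies with the identity of $T(D^{(n)})$. It remains to see that $\theta$ is an equivalence.

Fix $C$ and put $K=\Fun(C,D)^\simeq$. Equivalences of functors are detected pointwise, so $\Fun(C,D^{(n)})^\simeq\cong\Fun(\Delta^n,K)$. Thus $\theta_C$ is the realization of the map of bisimplicial sets
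\[\hom(\Delta^n,K)\to\hom(\Delta^m\times\Delta^n,K)\]
induced by the projection. For each fixed $m$, this is the inclusion of constant maps $K\to\Fun(\Delta^m,K)$, a homotopy equivalence. Its realization is therefore an equivalence.
\end{proof}

\end{document}
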